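\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cut}[1]{\|#1\|_{\square}}

\title{The Ramsey multiplicity of blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $H$ is common if the random two-colouring of $K_N$ asymptotically minimises the number of monochromatic copies of $H$, and strongly common if this remains true when the density of each colour is prescribed. We show that every triangle-free graph has a strongly common blow-up and that every $K_4$-free graph has a common blow-up. In particular, there are strongly common graphs of every chromatic number, whereas odd cycles were the only non-bipartite examples known. We also show that every $K_4$-free graph belongs to a common pair. These results answer two questions and prove two conjectures of Behague, Morrison and Noel.
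\end{abstract}

\section{Introduction}

A graph $H$ is \emph{common} if no red/blue-colouring of the edges of $K_N$ has asymptotically fewer monochromatic copies of $H$ than a uniformly random colouring. To be precise, for a symmetric function $W : [N]^2 \to \mathbb{R}$, put
\[t(H,W) = \E \prod_{vw \in E(H)} W(x_v,x_w),\]
where the $x_v$ are independent uniform elements of $[N]$. Taking $W$ to be the adjacency matrix of the red graph, the requirement is that $t(H,W) + t(H,1-W) \geq 2^{1-e(H)} - o(1)$. Goodman~\cite{Go} proved that the triangle is common. Erd\H{o}s~\cite{Er} conjectured the same for all cliques and Burr and Rosta~\cite{BR} for all graphs, but counterexamples were found by Thomason~\cite{Th} and Sidorenko~\cite{Si}. Indeed, Jagger, \v{S}\v{t}ov\'i\v{c}ek and Thomason~\cite{JST} showed that a common graph cannot contain $K_4$. The first common graph of chromatic number four appeared only in 2012~\cite{HHKNR}. Examples of every chromatic number were later given by Kr\'al', Volec and Wei~\cite{KVW}, and made highly connected by Ko and Lee~\cite{KoL}.

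Our main concern is a more demanding property, introduced by Behague, Morrison and Noel~\cite{BMN1,BMN2}. The graph $H$ is \emph{strongly common} if every colouring with red density $d$ satisfies
\[t(H,W) + t(H,1-W) \geq d^{e(H)} + (1-d)^{e(H)} - o(1).\]
Bipartite graphs with Sidorenko's property are strongly common and, by a theorem of Kim and Lee~\cite{KiL}, so are the odd cycles. The other results on non-bipartite graphs have been negative. Ignoring isolated vertices, Chen and Ma~\cite{CM} proved that no graph properly containing a triangle is strongly common, and Versteegen~\cite{Ve} proved that a strongly common graph of odd girth must be a cycle. Behague, Morrison and Noel~\cite[Section~8]{BMN2} asked whether there is any non-bipartite strongly common graph besides the odd cycles, and whether there are strongly common graphs of arbitrary chromatic number. They also conjectured~\cite[Conjecture~7.2]{BMN1} that every $K_4$-free graph with at least one edge has a common blow-up, which for bipartite graphs follows from work of Conlon and Lee~\cite{CL}. Here a blow-up of $F$ is formed by substituting non-empty independent sets for the vertices of $F$ and complete bipartite graphs for its edges.

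We settle all three problems by determining which members of a large family of blow-ups have each property. Say that a vertex of $F$ is \emph{enlarged} in a blow-up if its set has more than one element, and that the blow-up is \emph{admissible} if the enlarged vertices induce a bipartite subgraph of $F$.

\begin{theorem} \label{thm:main}
For every graph $F$, there exists $D$ such that the following hold for every admissible blow-up $H$ of $F$ with average degree at least $D$.
\begin{enumerate}
\item[(i)] $H$ is strongly common if and only if $F$ is triangle-free.
\item[(ii)] $H$ is common if and only if $F$ is $K_4$-free.
\end{enumerate}
\end{theorem}

For instance, the theorem applies when the two ends of a single edge are replaced by large sets, so part (ii) proves the conjecture. To answer the two questions, take a connected triangle-free graph of chromatic number $r \geq 2$ and let $F$ be its blow-up with parts of order $k$. Enlarging the ends of an edge of $F$ gives a $k$-connected strongly common graph of chromatic number $r$.

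The method also has an off-diagonal consequence. Following~\cite{BMN1}, a pair $(H_1,H_2)$ of graphs with $e_1, e_2 \geq 1$ edges is \emph{$(p,1-p)$-common} if every colouring satisfies, up to $o(1)$,
\begin{equation} \label{eq:pair}
\frac{p}{e_1}\left(\frac{t(H_1,W)}{p^{e_1}} - 1\right) + \frac{1-p}{e_2}\left(\frac{t(H_2,1-W)}{(1-p)^{e_2}} - 1\right) \geq 0.
\end{equation}
When $H_1 = H_2$ and $p = 1/2$, this says that $H_1$ is common. A copy of $K_4$ is again an obstruction, and Behague, Morrison and Noel~\cite[Conjecture~1.12]{BMN1} conjectured that nothing else prevents a graph from belonging to such a pair. This is also true.

\begin{theorem} \label{thm:pair}
For every $K_4$-free graph $H_1$ with at least one edge, there exist $p \in (0,1)$ and a complete bipartite or tripartite graph $H_2$ such that $(H_1,H_2)$ is $(p,1-p)$-common.
\end{theorem}

We regard an admissible blow-up as a kind of book, with a bounded spine which may have high chromatic number and a bipartite mass of pages which carries almost all of the edges. In determining the Ramsey number of books, Conlon~\cite{Co} placed the spine in a subset of a regularity class which is regular with itself, and let the colour inside this subset decide how to continue. We use his idea for all colourings which are far from random. Either the spine fits into such a subset and the pages into an unusually dense pair, or the subset is so dense in the other colour that all of $H$ can go there.

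The division into colourings near to and far from random, and the use of a large bipartite graph to outweigh a small graph of high chromatic number, come from~\cite{KVW}, the closest earlier work. The difficulty is that neither the regularity parameter nor the meaning of `near' may depend on the order of $H$. We overcome this with an entropy inequality which bounds the density of $H$ in terms of weighted counts of a bounded subgraph.

\section{Preliminaries}

Throughout, $N$ is large in terms of all other constants. A \emph{colour class} is either the red adjacency matrix $W$ or its complement $1-W$, so the diagonal is treated as blue. We prove the required inequalities with no $o(1)$ term. Their graphon versions follow by taking limits.

\subsection{Regularity and counting lemmas}

For a colour class $W$ and non-empty sets $A,B \subseteq [N]$, which may overlap, let $d(A,B)$ be the average of $W$ on $A \times B$. The pair $(A,B)$ is \emph{$\epsilon$-regular} if $|d(A',B') - d(A,B)| \leq \epsilon$ whenever $A' \subseteq A$ and $B' \subseteq B$ contain at least an $\epsilon$-fraction of $A$ and $B$. This condition is the same for both colours. We also use the cut norm $\cut{U} = \max_{S,T \subseteq [N]} |\E\, U 1_{S \times T}|$. We begin with Szemer\'edi's regularity lemma~\cite{Sz}.

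\begin{lemma} \label{lem:reg}
Given $\epsilon > 0$, there is $r_0$ such that the vertices of any sufficiently large graph can be divided into $r$ parts, with $1/\epsilon \leq r \leq r_0$ and orders differing by at most one, so that at most $\epsilon r^2$ ordered pairs of distinct parts fail to be $\epsilon$-regular.
\end{lemma}

Given such a partition, let $R : [N]^2 \to [0,1]$ be any function which equals $d(V,V')$ on each regular pair $V \times V'$ of distinct parts. The remaining pairs cover at most a $3\epsilon$-fraction of $[N]^2$, so
\begin{equation} \label{eq:reduced}
\cut{W-R} \leq 4\epsilon.
\end{equation}
The next result is due to Conlon and Fox~\cite[Lemma~5.2]{CF}.

\begin{lemma} \label{lem:self}
Given $\eta > 0$, there is $\delta_0 > 0$ such that any graph on $n$ vertices has a set $A$ of at least $\delta_0 n$ vertices for which $(A,A)$ is $\eta$-regular.
\end{lemma}

We combine these two lemmas in the same way as Conlon~\cite[Lemma~3]{Co}.

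\begin{lemma} \label{lem:key}
For all $\zeta,\eta > 0$, there is $\delta > 0$ with the following property. If $W$ is a colour class, $p \in [0,1]$ and $\E\,(W-p)1_{S \times T} \geq \zeta$ for some $S$ and $T$, then there are sets $A,B$ of order at least $\delta N$ such that $(A,A)$ and $(A,B)$ are $\eta$-regular and $d(A,B) \geq p + \zeta/2$.
\end{lemma}

\begin{proof}
Take $\delta_0$ from Lemma~\ref{lem:self} and apply Lemma~\ref{lem:reg} with $\epsilon = \min(\eta\delta_0/2, \zeta/10)$. By~\eqref{eq:reduced}, with $R = 0$ off the regular pairs, some regular pair $(V,B)$ has density at least $p + \zeta - 4\epsilon$. Choose $A \subseteq V$ with $|A| \geq \delta_0|V|$ and $(A,A)$ $\eta$-regular. If $A'$ and $B'$ contain at least an $\eta$-fraction of $A$ and $B$, then $d(A',B')$ is within $\epsilon$ of $d(V,B)$. Hence $(A,B)$ is $\eta$-regular and has density at least $p + \zeta - 5\epsilon$.
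\end{proof}

We also need two standard forms of the counting lemma (see~\cite[Section~10.5]{Lo}). Both are proved by replacing one edge factor at a time.

\begin{lemma} \label{lem:count}
Let $G$ be a graph and $W$ a colour class. If $(A_v,A_w)$ is $\eta$-regular for all $vw \in E(G)$, then the average of $\prod_{vw \in E(G)} W(x_v,x_w)$ over $x \in \prod_v A_v$ is within $e(G)\eta$ of $\prod_{vw \in E(G)} d(A_v,A_w)$. Moreover, $|t(G,W) - t(G,R)| \leq e(G)\cut{W-R}$ for every symmetric $R : [N]^2 \to [0,1]$.
\end{lemma}

\subsection{Counting blow-ups}

Let $H$ be an admissible blow-up of $F$. We fix the following notation for the rest of the paper. Let $G$ be the subgraph of $H$ induced by the singleton parts and two vertices from each enlarged part. Let $X$ contain one vertex from each of these pairs and write $i'$ for the twin of $i \in X$. Then $G[X]$ is bipartite and $H$ arises from $G$ by adding $m_i \geq 0$ further copies of each $i \in X$. We put $m_v = 0$ for $v \notin X$. For a given $F$, there are only finitely many possibilities for $(G,X)$.

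Unless otherwise indicated, sums over $i$ run over $X$ and sums over $ij$ run over the edges of $G[X]$. Write $\nu(\cdot)$ for the number of triangles in a graph, $\nu_i$ and $\nu_{ij}$ for the numbers of triangles of $G$ containing $i$ and $ij$, and $M = \sum_{ij} m_i m_j$. Since $X$ spans no triangle,
\begin{equation} \label{eq:size}
e(H) = e(G) + \sum_i m_i \deg_G(i) + M, \qquad \nu(H) = \nu(G) + \sum_i m_i\nu_i + \sum_{ij} m_i m_j \nu_{ij}.
\end{equation}
Note that $e(H) - M \leq v(G)v(H)$. Thus, if the average degree of $H$ is large, then $M \geq e(H)/2$ and $v(H)/M$ is small. For any graph with an edge, let $\kappa(\cdot) = \nu(\cdot)/e(\cdot)$. Every triangle of $H$ meets $G$, so $\kappa(H) \leq v(G)$.

Let $W$ be a colour class and, for each $v \in V(G)$, let $f_v$ be a non-negative function of $x_v$ and of the variables $x_w$ with $w \notin X$. Put
\[Z = \E \prod_{vw \in E(G)} W(x_v,x_w) \prod_{v \in V(G)} f_v.\]
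Define $Z_i$ by deleting $f_i$ and all edge factors at $i$ from this expression, and $Z_{ij}$ by deleting only the factor $W(x_i,x_j)$. When $Z > 0$, let $\sigma$ be the probability distribution on $[N]^{V(G)}$ proportional to the product defining $Z$. The proof of the following inequality uses conditionally independent copies, as in the entropy approach to Sidorenko's conjecture~\cite{Sze}.

\begin{lemma} \label{lem:entropy}
If $Z > 0$, then
\[\log t(H,W) \geq \log Z + \sum_i m_i \log \frac{Z}{Z_i} + \sum_{ij} m_i m_j \log \frac{Z}{Z_{ij}} - \sum_{v \in V(G)} (m_v+1)\, \E_\sigma \log f_v.\]
\end{lemma}

\begin{proof}
Write $\HH$ for entropy with $\log N$ subtracted for each coordinate and $I$ for mutual information. Then $\log t(H,W)$ is at least the value of $\HH$ on any random homomorphism from $H$ to $W$. Let $x$ have distribution $\sigma$, and let $x_{-i}$ and $x_{-ij}$ denote $x$ with the indicated coordinates removed. As $W$ takes only the values $0$ and $1$,
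\[\HH(x) = \log Z - \sum_v \E_\sigma \log f_v.\]

Let $\sigma_i$ and $\sigma_{ij}$ be the distributions corresponding to $Z_i$ and $Z_{ij}$. The relative entropies of $\sigma$ with respect to these are $\log(Z_i/Z) + \E_\sigma \log f_i$ and $\log(Z_{ij}/Z)$. Under $\sigma_i$, the coordinate $x_i$ is uniform and independent of the others. Under $\sigma_{ij}$, the coordinates $x_i$ and $x_j$ are independent given the others, since no remaining factor involves both. The chain rule for relative entropy therefore gives
\begin{equation} \label{eq:info}
\HH(x_i \mid x_{-i}) \geq \log \frac{Z}{Z_i} - \E_\sigma \log f_i, \qquad I(x_i;x_j \mid x_{-ij}) \leq \log \frac{Z_{ij}}{Z}.
\end{equation}
If $i,j \in X$ are non-adjacent, then no factor involves both and $I(x_i;x_j \mid x_{-ij}) = 0$.

Let $X_1 \cup X_2$ be a bipartition of $G[X]$. Given $x$, map each further copy of each $i \in X_1$ independently according to the law of $x_i$ conditioned on $x_{-i}$, and let $y$ be the list of these images. Given $(x,y)$, map each further copy of each $j \in X_2$ independently according to the law of $x_j$ conditioned on $(x_{-j},y)$. Since $X_1$ and $X_2$ are independent sets, the result is a homomorphism of $H$. Its entropy is
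\[\HH(x) + \sum_{i \in X_1} m_i \HH(x_i \mid x_{-i}) + \sum_{j \in X_2} m_j \big(\HH(x_j \mid x_{-j}) - I(x_j;y \mid x_{-j})\big).\]
By subadditivity, and because dropping a condition cannot decrease entropy,
\begin{align*}
I(x_j;y \mid x_{-j}) = \HH(y \mid x_{-j}) - \HH(y \mid x) &\leq \sum_{i \in X_1} m_i \big(\HH(x_i \mid x_{-ij}) - \HH(x_i \mid x_{-i})\big)\\
&= \sum_{i \in X_1} m_i I(x_i;x_j \mid x_{-ij}).
\end{align*}
The lemma now follows from~\eqref{eq:info}.
\end{proof}

Our first application is a counting lemma in which the regularity parameter is independent of the order of $H$.

\begin{lemma} \label{lem:large}
For every graph $F$ and $0 < \beta < 1$, there is $\eta > 0$ such that, for every $\delta > 0$, the following holds for all admissible blow-ups $H$ of $F$ with sufficiently large average degree. Let $W$ be a colour class, let $q \in [0,1]$ and let $A_v$, $v \in V(F)$, be sets of order at least $\delta N$. Suppose that, for each $vw \in E(F)$, the pair $(A_v,A_w)$ is $\eta$-regular with density at least $\beta$, and that this density is at least $q$ if both $v$ and $w$ are enlarged. Then $t(H,W) \geq ((1-\beta)q)^{e(H)}$.
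\end{lemma}

\begin{proof}
For each vertex of $G$, let $f_v$ be the indicator of the event that $x_v$ lies in the set assigned to its part. Then $\E_\sigma \log f_v = 0$ and $Z_i \leq 1$. If $\eta$ is small in terms of $F$ and $\beta$, Lemma~\ref{lem:count} gives $Z/Z_{ij} \geq (1-\beta/2)q$ and $Z \geq c_0 := \delta^{v(G)}\beta^{e(G)}/2$. By Lemma~\ref{lem:entropy},
\[t(H,W) \geq c_0^{v(H)} ((1-\beta/2)q)^{e(H)},\]
which suffices once $e(H)/v(H)$ is large.
\end{proof}

We can now deal with colourings which are far from random. No assumption on $F$ is needed here.

\begin{lemma} \label{lem:far}
For every graph $F$ and $\zeta > 0$, the following holds for all admissible blow-ups $H$ of $F$ with sufficiently large average degree. If $W$ is a colour class, $p \in [0,1]$ and $\E\,(W-p)1_{S \times T} \geq \zeta$ for some $S$ and $T$, then $t(H,W) + t(H,1-W) \geq 2p^{e(H)}$.
\end{lemma}

\begin{proof}
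The hypothesis implies that $p \leq 1 - \zeta$. Take $\eta$ from Lemma~\ref{lem:large} with $\beta = \zeta/4$, take $A$ and $B$ from Lemma~\ref{lem:key}, and put $q = p + \zeta/2$.

If $d(A,A) \geq \zeta/4$, assign $B$ to the enlarged vertices on one side of their bipartition and $A$ to all other vertices of $F$. The hypotheses of Lemma~\ref{lem:large} then hold for $W$. Otherwise, the opposite colour has density at least $1 - \zeta/4 \geq q$ in $A$, and the hypotheses hold for $1-W$ if we assign $A$ to every vertex. Either way, the density of $H$ in one of the colours is at least $((1-\beta)q)^{e(H)} \geq (p + \zeta/4)^{e(H)}$. This exceeds $2p^{e(H)}$ when $e(H)$ is large in terms of $\zeta$.
\end{proof}

\subsection{Some local estimates}

Let $W$ be a colour class of density $d = \E W > 0$ and put $U = W - d$. For any graph $G'$,
\begin{equation} \label{eq:expand}
t(G',W) = d^{e(G')} \sum_{J \subseteq E(G')} d^{-e(J)} t(J,U),
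\end{equation}
where an edge set $J$ is viewed as a graph without isolated vertices. Define
\[u(x) = \E_y U(x,y), \qquad P(x,x') = \E_y U(x,y)U(x',y).\]
Then $\E u = 0$, $u \geq -d$ and $|P| \leq 1$. Every moment of $P$ is non-negative, since
\begin{equation} \label{eq:moment}
\E P^r = \E_{y_1,\dots,y_r} \big(\E_x U(x,y_1) \cdots U(x,y_r)\big)^2.
\end{equation}
We will work with the quantities
\[a = \E u^2 = \E P, \qquad b = \E P^2, \qquad c = \E P^3 + \E P^4, \qquad \mu = a + b, \qquad \tau = t(K_3,U).\]
Observe that $\E P^r$ is at most $\mu$ for $r \geq 1$, at most $b$ for $r \geq 2$ and at most $c$ for $r \geq 3$. Exchanging the colours changes the sign of $\tau$ and preserves $a$ and $b$.

Let $\theta$ be the norm of the operator $g \mapsto \E_y U(\cdot,y)g(y)$ on $L^2([N])$. The sum of the fourth powers of its eigenvalues is $b = t(C_4,U)$ and the sum of their squares is at most one. Hence $a, b \leq \theta^2$. Also, $\tau^2 = (\E\, UP)^2 \leq b$ and, by~\cite[Lemma~8.12]{Lo}, $\theta^4 \leq b \leq 4\cut{U}$. All of these quantities are therefore small when $\cut{U}$ is small. Estimates of the following kind go back to Lov\'asz~\cite{Lo2} (see also~\cite{CHL}).

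\begin{lemma} \label{lem:signed}
Let $J$ be a non-empty graph without isolated vertices.
\begin{enumerate}
\item[(i)] Averaging $\prod_{vw \in E(J)} U(x_v,x_w)$ over the two ends of any edge gives at most $\theta$ in absolute value, whatever the values of the other variables.
\item[(ii)] If $J$ has two non-adjacent vertices of degrees $r$ and $s$, then $t(J,U)^2 \leq \E P^r\, \E P^s$.
\item[(iii)] If $J$ is $K_4$-free and not a triangle, then $|t(J,U)| \leq \mu$. If, in addition, $J$ is not a star, then $|t(J,U)| \leq \sqrt{b\mu}$.
\item[(iv)] If $J$ is a path with $r \geq 2$ edges, then $|t(J,U)| \leq \theta^{r-2}a$. If $J$ is a cycle with $r \geq 4$ edges, then $|t(J,U)| \leq \theta^{r-4}b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The average in (i) has the form $\langle g_1, Ug_2 \rangle$ with $|g_1|,|g_2| \leq 1$. For (ii), average over the two vertices first, bound the remaining edge factors by one, and use the Cauchy--Schwarz inequality and~\eqref{eq:moment}.

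For (iii), if some vertex of degree at least two has a non-neighbour, then (ii) gives the bound $\sqrt{b\mu} \leq \mu$. Otherwise, $J$ is a matching, a star or a clique. A matching has $t(J,U) = 0$, a star with at least two edges has $|t(J,U)| \leq a$ by (ii), and larger cliques have been excluded. Finally, the densities in (iv) are $\langle u, U^{r-2}u \rangle$ and the sum of the $r$th powers of the eigenvalues.
\end{proof}

The next lemma is the heart of the proof. Many terms in~\eqref{eq:expand} can be negative and as large as $b$, so we need a gain which is an arbitrarily large multiple of $b$. We obtain it by weighting one vertex in favour of images which resemble the image of its twin.

\begin{lemma} \label{lem:local}
Let $F$ be $K_4$-free and let $d_0, K > 0$. There are $\rho > 0$ and $D$ such that, if $H$ is an admissible blow-up of $F$ with average degree at least $D$ and $W$ is a colour class with $d \geq d_0$ and $\cut{W-d} \leq \rho$, then
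\[t(H,W)^{1/e(H)} \geq d + \kappa(H)\frac{\tau}{d^2} + \frac{d_0}{4}a + Kb.\]
\end{lemma}

\begin{proof}
Put $g = v(G)$ and choose $k \in X$ so that the edges containing $k$ contribute at least $M/g$ to the sum defining $M$. Let $\chi_{ij}$ be $1$ if $k \in \{i,j\}$ and $0$ otherwise. Abbreviating $P(x_k,x_{k'})$ to $P$, we apply Lemma~\ref{lem:entropy} with
\[f_k = f = (1 + LP)^2\]
and $f_v = 1$ for $v \neq k$. The number $L \geq 0$ will take one of two constant values, and we assume that $\theta$ is small in terms of $L$. Implicit constants depend only on $F$ and $d_0$, except that those in $O_L$ may also depend on $L$.

For $J \subseteq E(G)$, let $J_r$ be the graph obtained by adding $r$ new vertices, each joined to $k$ and $k'$. Then $\E\, P^r \prod_{vw \in J} U(x_v,x_w) = t(J_r,U)$. Since $k$ and $k'$ are non-adjacent, $J_r$ is $K_4$-free and, for $r \geq 1$, not a triangle. Expanding as in~\eqref{eq:expand} and using Lemma~\ref{lem:signed}(iii), we find that $Z = d^{e(G)}(1 + \nu(G)\tau/d^3 + O_L(\mu)) > 0$, with a similar formula for $Z_i$. As $\tau^2 \leq \mu$, it follows that
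\begin{equation} \label{eq:Z}
\log Z = e(G)\log d + \nu(G)\frac{\tau}{d^3} + O_L(\mu), \qquad \log \frac{Z}{Z_i} = \deg_G(i)\log d + \nu_i \frac{\tau}{d^3} + O_L(\mu).
\end{equation}
Since $f(f-1)$ is a polynomial in $P$ with no constant term, the same expansion gives
\begin{equation} \label{eq:cost}
\E_\sigma \log f \leq \E_\sigma (f-1) = O_L(\mu).
\end{equation}

The ratios $Z/Z_{ij}$ must be estimated more accurately. Fix an edge $ij$ of $G[X]$ and write
\[Z - dZ_{ij} = d^{e(G)}S, \qquad S = S_0 + 2LS_1 + L^2S_2, \qquad S_r = \sum_{J \ni ij} d^{-e(J)}t(J_r,U).\]
Both $S$ and $d^{e(G)}/Z - 1$ are $O(|\tau|) + O_L(\mu)$. Using $-\log(1-z) \geq z$, we obtain
\begin{equation} \label{eq:Zij}
\log \frac{Z}{Z_{ij}} \geq \log d + \frac{d^{e(G)}S}{Z} \geq \log d + S - O(b) - O_L(\theta\mu).
\end{equation}
We bound $S_0$, $S_1$ and $S_2$ in turn.

In $S_0$, the stars centred at $i$ contribute $\E\,(u/d)(1+u/d)^{\deg_G(i)-1}$. The exponent is at least one, as $i$ is adjacent to $j$ and $j'$. Since $z(1+z)^n \geq z + z^2$ for $z \geq -1$ and $n \geq 1$, this contribution is at least $a$. The same holds at $j$, and the single edge $ij$, which has been counted twice, contributes zero. By Lemma~\ref{lem:signed}(iii),
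\begin{equation} \label{eq:S0}
S_0 \geq \nu_{ij}\frac{\tau}{d^3} + 2a - O(\sqrt{b\mu}).
\end{equation}

Consider a term of $S_1$. Any vertex of degree at least three in $J_1$ has a non-neighbour, namely one of $k$, $k'$ and the new vertex. If there is such a vertex, then $|t(J_1,U)| \leq \sqrt{c\mu}$ by Lemma~\ref{lem:signed}(ii). Otherwise, $J_1$ is a disjoint union of paths and cycles with at least three edges in total. The component of the new vertex has at least two edges and is not a triangle. By parts (i) and (iv) of the lemma, $|t(J_1,U)| \leq \theta\mu$ unless $J_1$ is a $4$-cycle, in which case $t(J_1,U) = b$. If $i = k$, say, then $J = \{kj,k'j\}$ gives a $4$-cycle. Hence
\begin{equation} \label{eq:S1}
S_1 \geq \ch_{ij} b - O(\sqrt{c\mu} + \theta\mu).
\end{equation}

Now consider a term of $S_2$. If $J$ has an edge avoiding $k$ and $k'$, then $|t(J_2,U)| \leq \theta\, \E P^2 = \theta b$ by Lemma~\ref{lem:signed}(i). Otherwise,
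\[t(J_2,U) = \E\, P^{2+r}u(x_k)^{s}u(x_{k'})^{s'},\]
where $r$, $s$ and $s'$ count the vertices joined in $J$ to both of $k$ and $k'$, to $k$ alone and to $k'$ alone. For each $x$, the function $P(x,\cdot)$ is the image of $U(x,\cdot)$ under $U$, so $\E_{x'}P(x,x')^2 \leq \theta^2$. Thus, if $s + s' \geq 1$,
\[|t(J_2,U)| \leq \E\, P^2|u(x_k)| \leq \big(\E P^2\big)^{1/2} \big(\E\, P^2u(x_k)^2\big)^{1/2} \leq \theta\sqrt{ab}.\]
The terms with $s = s' = 0$ are non-negative. If $i = k$, they include $\E P^3$ and $\E P^4$, arising from the sets of common neighbours $\{j\}$ and $\{j,j'\}$. Therefore
\begin{equation} \label{eq:S2}
S_2 \geq \chi_{ij}c - O(\theta\mu).
\end{equation}

We substitute~\eqref{eq:Z}--\eqref{eq:S2} into Lemma~\ref{lem:entropy} and use~\eqref{eq:size} and $\sum_{ij} m_im_j\chi_{ij} \geq M/g$. This gives
\[\log t(H,W) \geq e(H)\log d + \nu(H)\frac{\tau}{d^3} + M\Gamma_L - O_L\big((v(H) + \theta M)\mu\big),\]
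where, for some $C$ depending only on $F$ and $d_0$,
\[\Gamma_L = 2a - C\sqrt{b\mu} + 2L\left(\frac{b}{g} - C\sqrt{c\mu}\right) + \frac{L^2c}{g}.\]

Put $K' = \max(1,4K/d_0)$. There is a constant $\xi > 0$ such that $\Gamma_0 \geq a + K'b$ whenever $b \leq \xi a$, and in this case we take $L = 0$. If $b > \xi a$, we complete the square in $L\sqrt{c}$ to get
\[\Gamma_L \geq \frac{2Lb}{g} - (C + gC^2)\mu.\]
Since $\mu \leq (1+1/\xi)b$, this is also at least $a + K'b$ when $L$ is a sufficiently large constant.

Having fixed the two values of $L$, choose $\rho$ and $D$ so that the error term above is at most $M\mu/2$ and $M \geq e(H)/2$. Then
\[\frac{\log t(H,W)}{e(H)} \geq \log d + \kappa(H)\frac{\tau}{d^3} + \frac{a + K'b}{4},\]
and the lemma follows from the inequality $e^z \geq 1 + z$.
\end{proof}

When there are triangles, the term involving $\tau$ may be much larger than $\mu$ and has to be cancelled against the other colour. The balance condition which makes this possible was identified in~\cite{BMN1}.

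\begin{lemma} \label{lem:cancel}
Let $F$ be $K_4$-free, $0 < p_0 \leq 1/2$ and $C_0 \geq 0$. There are $\rho > 0$ and $D$ with the following property. Let $H_2$ be an admissible blow-up of $F$ with average degree at least $D$, let $H_1$ be a graph with $e_1 \geq 1$ edges, and let $p \in [p_0,1-p_0]$ satisfy
\begin{equation} \label{eq:balance}
\frac{\kappa(H_1)}{p^2} = \frac{\kappa(H_2)}{(1-p)^2}.
\end{equation}
Then~\eqref{eq:pair} holds for every colour class $W$ with $\cut{W-p} \leq \rho$ and
\begin{equation} \label{eq:H1}
t(H_1,W)^{1/e_1} \geq d + \kappa(H_1)\frac{\tau}{d^2} - C_0\sqrt{b\mu}.
\end{equation}
\end{lemma}

\begin{proof}
Note that $|d-p| \leq \rho$ and $\cut{W-d} \leq 2\rho$. Implicit constants depend only on $F$, $p_0$ and $C_0$. In particular, $\kappa(H_2)$ and, by~\eqref{eq:balance}, $\kappa(H_1)$ are $O(1)$. Let $\omega = p_0a/8 + Kb$, with $K$ to be chosen. Lemma~\ref{lem:local}, applied to $1-W$ with $d_0 = p_0/2$, gives
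\[t(H_2,1-W)^{1/e_2} \geq 1 - d - \kappa(H_2)\frac{\tau}{(1-d)^2} + \omega.\]
Write the right-hand sides of~\eqref{eq:H1} and of this inequality as $p(1+z_1)$ and $(1-p)(1+z_2)$. For small $\rho$, we have $z_1,z_2 \geq -1$. Since $(1+z)^n \geq 1 + nz + (n-1)z^2$ for $z \geq -1$ and integers $n \geq 1$, and since $e_2 \geq 2$, the left-hand side of~\eqref{eq:pair} is at least
\[pz_1 + (1-p)z_2 + \frac{p_0}{2}z_2^2 = \tau\left(\frac{\kappa(H_1)}{d^2} - \frac{\kappa(H_2)}{(1-d)^2}\right) + \omega - C_0\sqrt{b\mu} + \frac{p_0}{2}z_2^2.\]
By~\eqref{eq:balance}, the bracket is $O(|d-p|)$, which is $O(|z_2| + |\tau| + \omega)$ by the definition of $z_2$. Now $p_0z_2^2/2 - O(|\tau z_2|) \geq -O(\tau^2)$, while $\tau^2 \leq b$ and $|\tau| \leq \theta$. For small $\rho$, the whole expression is therefore at least $\omega/2 - O(\sqrt{b\mu})$. As $\sqrt{b\mu} \leq \sqrt{ab} + b$, this is non-negative if $K$ is a sufficiently large constant.
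\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The conditions on $F$ are necessary by the results of Chen and Ma~\cite{CM} and of Jagger, \v{S}\v{t}ov\'i\v{c}ek and Thomason~\cite{JST} quoted in the introduction. We prove that they are sufficient. Write $e = e(H)$. In both parts, $\rho$ is chosen first, in terms of $F$ alone, and $D$ is then taken large in terms of $F$ and $\rho$.

We begin with (i), so suppose that $F$ is triangle-free. Let $W$ be the denser colour class, let $d \geq 1/2$ be its density and put $\bar d = 1 - d$. We may assume that $\bar d > 0$. Take $\rho$ from Lemma~\ref{lem:local} with $d_0 = 1/4$ and $K = 1$.

Suppose first that $\cut{W-d} > \rho$, as witnessed by $S \times T$. The contributions to $\E(W-d)$ from the four rectangles determined by $S$ and $T$ sum to zero, so one of them is at least $\rho/3$. Lemma~\ref{lem:far} then gives
\[t(H,W) + t(H,1-W) \geq 2d^e \geq d^e + \bar d^{\,e}.\]

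We may therefore assume that $\cut{W-d} \leq \rho$. Since $\kappa(H) = 0$, Lemma~\ref{lem:local} gives
\begin{equation} \label{eq:gain}
t(H,W) \geq (d + \mu/16)^e \geq d^e + e\,d^{e-1}\mu/16.
\end{equation}
If $\bar d \geq 1/4$, the same lemma shows that $t(H,1-W) \geq \bar d^{\,e}$ and we are done.

If $\bar d < 1/4$, we show that any deficit in the sparser colour is covered by the surplus in~\eqref{eq:gain}. Put $\lambda = (2/\bar d)^{e(G)}\mu$. We claim that
\begin{equation} \label{eq:loss}
t(H,1-W) \geq \bar d^{\,e}(1 - 4e\lambda).
\end{equation}
We may assume that $4e\lambda < 1$. Apply Lemma~\ref{lem:entropy} to $1-W$ with every $f_v$ equal to one. Each of $Z$, $Z_i$ and $Z_{ij}$ is then the density of a subgraph $G'$ of the triangle-free graph $G$. By~\eqref{eq:expand} and Lemma~\ref{lem:signed}(iii), this density lies between $(1-\lambda)\bar d^{\,e(G')}$ and $(1+\lambda)\bar d^{\,e(G')}$. Hence
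\[Z \geq (1-2\lambda)\bar d^{\,e(G)}, \qquad Z/Z_i \geq (1-2\lambda)\bar d^{\,\deg_G(i)}, \qquad Z/Z_{ij} \geq (1-2\lambda)\bar d.\]
Lemma~\ref{lem:entropy} bounds $t(H,1-W)$ from below by a product of $1 + \sum_i m_i + M \leq 2e$ such factors, so~\eqref{eq:size} and Bernoulli's inequality give~\eqref{eq:loss}.

Adding~\eqref{eq:gain} and~\eqref{eq:loss}, and recalling that $d > 3/4$ and $\bar d < 1/4$, we obtain
\[t(H,W) + t(H,1-W) - d^e - \bar d^{\,e} \geq e\mu\left(\frac{1}{16}\Big(\frac34\Big)^{e-1} - 2^{e(G)+2}\Big(\frac14\Big)^{e-e(G)}\right).\]
The right-hand side is non-negative once $e$ is large in terms of $F$. This proves (i).

For (ii), suppose that $F$ is $K_4$-free. Let $\rho$ be small enough for Lemma~\ref{lem:cancel} with $p_0 = 1/2$ and $C_0 = 0$, and small enough that Lemma~\ref{lem:local}, with $d_0 = 1/4$ and $K = 1$, applies whenever $\cut{W-1/2} \leq \rho$.

If $\cut{W-1/2} > \rho$, then one of the two colour classes satisfies the hypothesis of Lemma~\ref{lem:far} with $p = 1/2$ and $\zeta = \rho$, so $t(H,W) + t(H,1-W) \geq 2^{1-e}$. Otherwise, take $H_1 = H_2 = H$ and $p = 1/2$. Condition~\eqref{eq:balance} is trivial and~\eqref{eq:H1} follows from Lemma~\ref{lem:local}. Lemma~\ref{lem:cancel} therefore gives~\eqref{eq:pair}, which is again the required inequality. \qed

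\section{Proof of Theorem~\ref{thm:pair}}

Let $\alpha = 1/(100e_1)$ and $p_1 = \alpha^{v(H_1)}/2$. We take $H_2 = K_{\ell,n,n}$, where $\ell$ is fixed and $n$ is large. This is an admissible blow-up of the $K_4$-free graph $F = K_{\ell,1,1}$, and its average degree tends to infinity with $n$.

If $H_1$ is triangle-free, put $\ell = 0$ and $p = p_0 = p_1$, so that~\eqref{eq:balance} holds trivially. Otherwise, define $p$ by~\eqref{eq:balance}. For $n \geq 2\ell$, the ratio $\kappa(H_2) = \ell n/(n+2\ell)$ lies between $\ell/2$ and $\ell$. We may therefore fix $\ell$ and $p_0 > 0$ so that $p_0 \leq p \leq p_1$ for all such $n$. None of the constants chosen below depends on $n$.

We first check~\eqref{eq:H1} for colourings with $\cut{W-p}$ small. In the expansion~\eqref{eq:expand} of $t(H_1,W)$, the non-empty stars centred at a vertex $v$ contribute $\E(1+u/d)^{\deg v} - 1$, which is non-negative by convexity. Single edges contribute zero, so Lemma~\ref{lem:signed}(iii) gives
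\[t(H_1,W) \geq d^{e_1}\big(1 + \nu(H_1)\tau/d^3 - O(\sqrt{b\mu})\big).\]
Taking $e_1$th roots and using $\tau^2 \leq b$, we get~\eqref{eq:H1} with $C_0$ depending only on $H_1$ and $p_0$. By Lemma~\ref{lem:cancel}, there is thus $\rho > 0$ such that~\eqref{eq:pair} holds for large $n$ whenever $\cut{W-p} \leq \rho$.

Suppose then that $\cut{W-p} > \rho$. Choose $\gamma > 0$ small in terms of $H_1$, $p_0$ and $\rho$, and take $\eta$ from Lemma~\ref{lem:large} with $\beta = \gamma/2$. Apply Lemma~\ref{lem:reg} with $\epsilon = \min(\eta,\gamma)$ and define $R$ as in~\eqref{eq:reduced}, with $R = 1$ off the regular pairs.

Assume first that there are $x,y,z$ with $R(x,y) \leq p - \gamma$ and $R(x,z), R(y,z) \leq 1 - \gamma$. Their parts are distinct and pairwise regular. Assign the parts of $x$ and $y$ to the two enlarged vertices of $F$ and the part of $z$ to the other $\ell$ vertices. Lemma~\ref{lem:large}, applied to $1-W$ with $q = 1 - p + \gamma$, gives
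\[t(H_2,1-W) \geq (1 - p + \gamma/2)^{e_2}.\]
For large $n$, the second term of~\eqref{eq:pair} then exceeds $1$. The first term is at least $-1$, so we are done.

We may now assume that there is no such triple. Form $R'$ from $R$ by raising values in $(p-\gamma,p)$ to $p$ and values in $(1-\gamma,1)$ to $1$. Then $\cut{W-R'} \leq 5\gamma$. Call a pair \emph{light} if $R' < p$ on it and \emph{full} if $R' = 1$ on it. By assumption, if $(x,y)$ is light, then for every $z$ at least one of $(x,z)$ and $(y,z)$ is full. We claim that
\begin{equation} \label{eq:claim}
t(H_1,R') \geq p^{e_1}\big(1 + \tfrac12\E|R'-p|\big).
\end{equation}

The light neighbours of any vertex span only full pairs. Hence, if some vertex has at least $\alpha N$ light neighbours, then $t(H_1,R') \geq \alpha^{v(H_1)} \geq 2p^{e_1}$, which implies~\eqref{eq:claim}. Suppose that no vertex does. Let $\lambda$ be the density of light pairs, let $s = \E\max(R'-p,0)$, and let $Y$ be the set of vertices with at least $N/2$ full neighbours. Since $p \leq 1/2$, we have $s \geq |Y|/(4N)$. Every light pair has an end in $Y$, so
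\[\lambda \leq 2\alpha|Y|/N \leq 8\alpha s.\]
Fix an edge $vw$ of $H_1$. If a map from $V(H_1)$ to $[N]$ sends no edge to a light pair, then its weight in $t(H_1,R')$ is at least $p^{e_1} + p^{e_1-1}\max(R'(x_v,x_w)-p,0)$. Given $x_v$ and $x_w$, each other edge is light with probability at most $\alpha$. Therefore
\[t(H_1,R') \geq p^{e_1}(1 - e_1\lambda) + p^{e_1-1}s(1 - e_1\alpha) \geq p^{e_1}(1+s).\]
As $\E|R'-p| \leq s + \lambda \leq 2s$, this proves~\eqref{eq:claim}.

Finally, $\E|R'-p| \geq \cut{R'-p} \geq \rho - 5\gamma$. By Lemma~\ref{lem:count} and the choice of $\gamma$,
\[t(H_1,W) \geq t(H_1,R') - 5\gamma e_1 \geq p^{e_1}(1 + \rho/4).\]
The first term of~\eqref{eq:pair} is thus at least $p_0\rho/(4e_1)$, while the second is at least $-1/e_2$. Their sum is positive for large $n$. \qed

\section{Concluding remarks}

Some lower bound on the average degree is needed in Theorem~\ref{thm:main}. If $H$ is connected and has chromatic number $r \geq 3$, then the colouring whose red graph is a balanced complete $(r-1)$-partite graph has monochromatic $H$-density $(r-1)^{1-v(H)} + o(1)$. So $H$ can only be common if $e(H) - 1 \geq (v(H)-1)\log_2(r-1)$. The value of $D$ in our proof comes from the regularity lemma and is presumably far too large.

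Admissibility cannot be dropped from part (i) of the theorem. Let $F$ be a triangle-free graph in which no cut contains more than $0.55\,e(F)$ edges, such as a suitable sparse random graph with its triangles destroyed. Any blow-up $H$ of $F$ with equal parts has the same two properties. Divide $[N]$ into two halves, colour all edges between them red and colour the rest uniformly at random. The red density is $3/4 + o(1)$, but the monochromatic $H$-density is at most $2^{-0.45e(H)} + 2^{-e(H)} + o(1)$. This is less than $(3/4)^{e(H)}$ for large $H$.

We do not know whether admissibility can be dropped from part (ii). The first case involving triangles is whether $K_{n,n,n}$ is common for large $n$, which is part of a conjecture of Grzesik, Lee, Lidick\'y and Volec~\cite{GLLV}. The obstacle for our method is Lemma~\ref{lem:entropy}, whose proof adds the copies of vertices in just two rounds.

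Finally, the existence of connected non-bipartite strongly common graphs is special to two colours. Use one colour between the two halves of $[N]$ and two further colours at random inside them. A connected non-bipartite graph $H$ then has monochromatic density $2^{2-v(H)-e(H)} + o(1)$, whereas the random colouring with the same three densities gives more than $2^{-e(H)}$. The step which fails is Lemma~\ref{lem:far}: with three colours, a regular subset that avoids one colour need not be nearly complete in another.

\end{document}
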